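\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Jap}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}

\begin{document}

\begin{abstract}
We prove that the space-homogeneous Landau equation for electrons that collide with each other and with cold, infinitely heavy ions does not blow up. All interactions are Coulomb, and there is no smallness or symmetry assumption. The Fisher information is not monotone in this setting. We trace the failure to the first spherical harmonic and remove it with a correction built from the electron current on spheres. The effect of electron--electron collisions on the correction is controlled by second order dissipation terms, following an idea of Ji. The corrected functional satisfies a Riccati inequality. This gives a global solution for every initial datum in $L^1_5\cap L\log L$, with Fisher information $O(1/t)$ as $t\to0$. For bounded data with fifteen moments the solution is unique.
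\end{abstract}

\title{Global solutions of the Landau--Lorentz equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Landau--Lorentz equation
\begin{equation}\label{eq:LL}
\partial_t f+E\cdot\nabla f=q(f)+\sum_{k=1}^N Z_kL_kf ,
\end{equation}
where $f(t,v)\ge0$ is the density of electrons with velocity $v\in\R^3$. With $A(z)=|z|^{-3}(|z|^2I_3-z\otimes z)$, the collision operators are
\[
q(f)=\nabla\cdot\int_{\R^3}A(v-w)\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\dd w,\qquad
L_kf=\nabla\cdot\big(A(v-w_k)\nabla f\big).
\]
The field $E\in\R^3$, the constants $Z_k>0$ and the distinct velocities $w_k\in\R^3$ are arbitrary. The Landau operator $q$ describes Coulomb collisions between electrons. The Lorentz operator $L_k$ describes Coulomb scattering off ions of velocity $w_k$. In polar coordinates $v=w_k+r\sigma$ it equals $r^{-3}\Delta_\sigma$.

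Equation \eqref{eq:LL} is the multi-species Landau--Coulomb system in the limit of cold ions of infinite mass; see \cite{DL} for the formal asymptotics. For $N=1$ it is the classical model behind the theory of plasma conductivity \cite{SH} and of runaway electrons \cite{Dreicer}.

When there are no ions, Guillen and Silvestre \cite{GS} ruled out blow-up by showing that the Fisher information decreases. Ji \cite{Ji} then observed that the terms discarded in their argument control the Hessian of $\log f$, and deduced that the Fisher information becomes finite instantly. A similar regularization result was obtained independently in \cite{DGGL}.

\begin{defn}
For a positive function $f$ on $\R^3$, the entropy, the Fisher information and the Hessian functional are
\[
h(f)=\int f\log f\dd v,\qquad i(f)=4\int|\nabla\sqrt f|^2\dd v,\qquad j(f)=\int\Jap v^{-5}f\,|\nabla^2\log f|^2\dd v .
\]
\end{defn}

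The argument of \cite{GS} does not apply to \eqref{eq:LL}. It requires a Bakry--\'Emery inequality on $S^2$ with constant at least $9/4$. For identical particles only even functions occur, and the constant is large enough. For particles of different species the optimal constant is $2$. We will see that the missing amount can be recovered by correcting the functional.

Throughout the paper the initial datum $f_0\ge0$ satisfies
\begin{equation}\label{eq:data}
\int f_0\dd v=M_0>0,\qquad \int f_0\Jap v^5\dd v\le W_0,\qquad h(f_0)\le H_0 .
\end{equation}
Since $L_k$ is singular at $w_k$, we state the a priori estimates for the regularized equation
\begin{equation}\label{eq:reg}
\partial_t f+E\cdot\nabla f=q(f)+\sum_{k=1}^N Z_kL_k^\delta f+\delta\Delta f,\qquad 0<\delta\le1 .
\end{equation}
Here $L_k^\delta=\rho^{-3}\Delta_\sigma$ in polar coordinates around $w_k$, with $\rho=(r^2+\delta^2)^{1/2}$. We call a function \emph{regular} if it is bounded below by a positive multiple of $\Jap v^{-20}$ and each of its derivatives, including the function itself, is $O(\Jap v^{-20})$. A regular solution has these bounds locally uniformly in time. All derivatives of the logarithm of a regular function are bounded, which justifies the integrations by parts below.

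Let $\dd\sigma$ be the uniform probability measure on $S^2$. Define the density and the current on the spheres around $w_k$ by
\[
\bar f_k(r)=\int_{S^2}f(w_k+r\sigma)\dd\sigma,\qquad m_k(r)=\int_{S^2}f(w_k+r\sigma)\,\sigma\dd\sigma .
\]
For a radius $r_0>0$, the corrected Fisher information is
\begin{equation}\label{eq:J}
\cJ(f)=i(f)+180\,\cN(f),\qquad \cN(f)=\sum_{k=1}^N\int_0^{r_0}\frac{|m_k(r)|^2}{\rho^2\,\bar f_k(r)}\,4\pi r^2\dd r .
\end{equation}The central estimate of the paper is the following.

\begin{thm}\label{thm:dissipation}
Let $f$ be a regular solution of \eqref{eq:reg} on $[0,T]$ whose initial datum satisfies \eqref{eq:data}. There are positive constants $r_0,c,C$ such that $i(f)\le\cJ(f)\le46\,i(f)$ and
\[
-\frac{\dd}{\dd t}\cJ(f)\ge c\,j(f)-C\big(1+i(f)\big)\qquad\text{on }[0,T].
\]
The constants depend only on $T,M_0,W_0,H_0,E$ and the pairs $(Z_k,w_k)$. They do not depend on $\delta$.
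\end{thm}

As in \cite{Ji}, the Hessian functional dominates the square of the Fisher information. The resulting bound does not depend on the regularity of $f_0$.

\begin{thm}\label{thm:decay}
Under the assumptions of Theorem \ref{thm:dissipation}, and with the same dependence of the constant,
\[
i(f(t))+\int_t^Tj(f(s))\dd s\le C\Big(1+\frac1t\Big),\qquad 0<t\le T .
\]
\end{thm}

Letting $\delta\to0$, we solve \eqref{eq:LL} globally. Write $\Omega=\R^3\setminus\{w_1,\dots,w_N\}$.

\begin{thm}\label{thm:existence}
For every $f_0$ satisfying \eqref{eq:data} there is a function $f\ge0$ on $(0,\infty)\times\R^3$ with the following properties.
\begin{enumerate}
\item It is locally bounded in $(0,\infty)\times\R^3$ and solves \eqref{eq:LL} there in the sense of distributions.
\item In $(0,\infty)\times\Omega$ it is positive, $C^\infty$ in $v$ and $C^1$ in $t$, and it solves \eqref{eq:LL} classically.
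\item It has mass $M_0$. For $0<t\le T$ it satisfies $\|f(t)\|_{L^1_5}\le C$ and $i(f(t))\le C(1+1/t)$.
\item For every $\varphi\in C^2_c(\R^3)$, we have $\int f(t)\varphi\dd v\to\int f_0\varphi\dd v$ as $t\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:uniqueness}
If in addition $f_0\in L^\infty\cap L^1_{15}$, then this solution belongs to
\begin{equation}\label{eq:class}
L^\infty_{\rm loc}\big([0,\infty);L^\infty\cap L^1_{15}\big)\cap C\big([0,\infty);L^1\big).
\end{equation}
It is the only nonnegative function in this class that has initial value $f_0$ and solves \eqref{eq:LL} classically in $(0,\infty)\times\Omega$.
\end{thm}

The closest earlier work is that of Junn\'e, Winter and Yolda\c s \cite{JWY}. They proved that a mass-weighted Fisher information decreases along the multi-species Landau system when the cross interactions have exponent $\gamma\ge-\sqrt8$. Monotonicity was also obtained by Zhu \cite{Zhu}. This range misses the Coulomb value $\gamma=-3$. It is shown in \cite{JWY} that monotonicity fails below $-\sqrt8$ when one species has infinite mass. For that limit system, \cite[Theorem 1.3]{JWY} gives global existence by means of a Lyapunov functional based on the spherical Fisher information. As recorded in the introduction of \cite{HHJW}, that theorem requires an additional condition in the Coulomb case. Theorem \ref{thm:existence} treats the Coulomb case under the same hypotheses on the data as the one-species result of \cite{Ji}, for all values of the coupling constants. For related results, see \cite{HHJW} on runaway electrons in a perturbative inhomogeneous setting and \cite{Caja} on conditional uniqueness for finite masses.

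The idea of adding an angular term to the Fisher information is due to \cite{JWY}. Our correction is of lower order: it contains no derivative of $f$ and involves a single spherical harmonic. That this suffices is a consequence of Lemma \ref{lem:sphere}, which is in the spirit of Aubin's improved Sobolev inequalities under a center of mass constraint \cite{Aubin}. The main task is then to show that electron--electron collisions do not destroy the correction. Here we follow Ji's idea of spending the second order dissipation, and we use it twice. Its spherical part bounds $q(f)$ itself in a weighted $L^2$ space (Lemma \ref{lem:strong}). Ji's coercivity estimate absorbs the remaining terms and gives the Riccati inequality. No small parameter has to be assumed. Bounded entropy implies that few electrons lie near $w_k$, so scattering off the ions dominates there.

\begin{remark}
The proof uses that the ion distribution is a fixed finite sum of Dirac masses. It does not settle the Coulomb problem for finite, arbitrary masses. At the points $w_k$, where the coefficients are unbounded, we claim boundedness and finite Fisher information but not smoothness.
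\end{remark}

\begin{nota}
We write $\Jap v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_s}=\|\Jap v^sf\|_{L^p}$. Matrix norms are Frobenius norms. The derivative of $i$ at $f$ in the direction $g$ is $\langle i'(f),g\rangle$. Unless stated otherwise, $c$ and $C$ have the dependence described in Theorem \ref{thm:dissipation}.
\end{nota}

\section{Preliminaries}

Set $A[f]=A*f$, $B[f]=\nabla\cdot A[f]$ and $a[f]=|\cdot|^{-1}*f$. Then $\nabla\cdot B[f]=-8\pi f$ and
\[
q(f)=\nabla\cdot\big(A[f]\nabla f-B[f]f\big)=A[f]:\nabla^2f+8\pi f^2 .
\]
We also write $A_\delta(z)=(|z|^2+\delta^2)^{-3/2}(|z|^2I_3-z\otimes z)$, so that $L_k^\delta f=\nabla\cdot(A_\delta(v-w_k)\nabla f)$.

\subsection{Lifting and the dissipation of the Fisher information}
For a function $\psi$ on $S^2$, let
\[
\Gamma_2(\psi)=|\nabla_\sigma^2\psi|^2+|\nabla_\sigma\psi|^2 .
\]
If $X_1,X_2,X_3$ are the generators of the rotations around the coordinate axes, then
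\begin{equation}\label{eq:rotations}
\Delta_\sigma=\sum_lX_l^2,\qquad |\nabla_\sigma\psi|^2=\sum_l|X_l\psi|^2,\qquad \Gamma_2(\psi)=\sum_l|\nabla_\sigma X_l\psi|^2 .
\end{equation}
Following \cite{GS}, put $F(v,w)=f(v)f(w)$. Regard $F$ as a function of $(v+w)/2$, $|v-w|$ and $\sigma=(v-w)/|v-w|$. Then
\begin{equation}\label{eq:lift}
q(f)(v)=4\int_{\R^3}|v-w|^{-3}\Delta_\sigma F\dd w .
\end{equation}
The spherical part of the dissipation of the Fisher information is
\[
S(f)=\iint_{\R^6}|v-w|^{-5}F\,\Gamma_2(\log F)\dd v\dd w .
\]

\begin{thm}[\cite{GS}; Theorem 1.1 of \cite{Ji} and its proof]\label{thm:known}
Let $f$ be regular. Then
\[
-\langle i'(f),q(f)\rangle\ge4S(f),\qquad -\langle i'(f),q(f)\rangle\ge c\,j(f)-C\big(1+i(f)\big),
\]
where $c,C>0$ depend only on the mass of $f$ and on upper bounds for its energy and entropy.
\end{thm}

In the notation of \cite{Ji} one has $8S=D_{sph}$, and the left side is shown there to be at least $\frac{13}{22}(D_{par}+D_{sph})$. Both inequalities concern a single function at a fixed time.

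\subsection{Known results}
Under the same bounds on mass, energy and entropy, the diffusion matrix satisfies \cite[Lemma 3.2]{Silvestre}
\begin{equation}\label{eq:ellipticity}
A[f](v)\ge c\Jap v^{-3}I_3 .
\end{equation}
The Sobolev and Hardy inequalities, applied to $\sqrt f$, give
\begin{equation}\label{eq:hardy}
\|f\|_{L^3}\le C\,i(f),\qquad \|a[f]\|_{L^\infty}\le\big(M_0\,i(f)\big)^{1/2}.
\end{equation}
The next lemma collects standard consequences of a bound on $j$.

\begin{lemma}\label{lem:hessian}
Let $f$ be regular with mass $M_0$, and let $v_0\in\R^3$. With an absolute constant $C$,
\begin{gather}
i(f)^2\le3\,\|f\|_{L^1_5}\,j(f),\qquad \int\Jap v^{-5}f|\nabla\log f|^4\dd v\le C\big(j(f)+M_0\big),\label{eq:quartic}\\
\|f\|_{L^\infty(B_1(v_0))}\le C\Big(\Jap{v_0}^{15}\int_{B_1(v_0)}f\dd v\Big)^{1/4}\big(j(f)+M_0\big)^{3/4}.\label{eq:agmon}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi=\log f$. The first inequality follows from $i(f)=-\int f\Delta\psi$ and Cauchy--Schwarz, as in \cite{Ji}. Since the divergence of $\Jap v^{-5}f|\nabla\psi|^2\nabla\psi$ integrates to zero,
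\[
\int\Jap v^{-5}f|\nabla\psi|^4\le C\int\Jap v^{-5}f\big(|\nabla^2\psi||\nabla\psi|^2+|\nabla\psi|^3\big).
\]
Young's inequality gives the second bound.

For $u=\sqrt f$ we have $\nabla^2u=\frac u2(\nabla^2\psi+\frac12\nabla\psi\otimes\nabla\psi)$. Hence $\|u\|_{H^2(B_1(v_0))}^2\le C\Jap{v_0}^5(j(f)+M_0)$. Now \eqref{eq:agmon} follows from the inequality $\|u\|_{L^\infty}\le C\|u\|_{L^2}^{1/4}\|u\|_{H^2}^{3/4}$ on a unit ball.
\end{proof}

\subsection{Moments and entropy}
The entropy dissipations of the two collision operators are
\[
D(f)=-\int q(f)\log f\dd v\ge0,\qquad D_L(f)=\sum_kZ_k\int\frac{\nabla f\cdot A_\delta(v-w_k)\nabla f}{f}\dd v\ge0 .
\]
For $s\ge2$, fix a smooth weight $\varphi_s\ge1$ that is constant on a ball containing every $B_1(w_k)$ and equals $\Jap v^s$ outside a larger ball.

\begin{lemma}\label{lem:moments}
A regular solution of \eqref{eq:reg} on $[0,T]$ with \eqref{eq:data} has mass $M_0$ and satisfies
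\[
\|f(t)\|_{L^1_5}+\int f(t)|\log f(t)|\dd v+\int_0^T(D+D_L)\dd t\le C,\qquad \|f(t)\|_{L^1_{15}}\le C\|f_0\|_{L^1_{15}} .
\]
\end{lemma}

\begin{proof}
Mass is conserved, and $\frac{\dd}{\dd t}h(f)\le-D-D_L$. Because $\varphi_s$ is constant near each $w_k$, the linear terms of \eqref{eq:reg} contribute at most $C\int f\varphi_s$ to $\frac{\dd}{\dd t}\int f\varphi_s$, uniformly in $\delta$.

For the Landau term we split the kernel as in \cite{CDH}, using a smooth radial cutoff of $v-w$ that is supported in $|v-w|\le1$ and equals $1$ for $|v-w|\le\frac12$. The matrix $A$ annihilates the gradient of this cutoff. We use
\[
|\nabla\varphi_s(v)-\nabla\varphi_s(w)|\le C|v-w|\big(\Jap v^{s-2}+\Jap w^{s-2}\big).
\]
In the far part we move both derivatives onto $\varphi_s$, which gives at most $C\|f\|_{L^1_{s-2}}$. In the near part we move one derivative and apply Cauchy--Schwarz, which gives at most
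\[
C\sqrt D\,\Big(\iint_{|v-w|\le1}f(v)f(w)\Jap v^{2s-4}\Big)^{1/2}\le C\sqrt D\,\|f\|_{L^1_{s-2}} .
\]
Therefore, for $s=2,5,15$,
\begin{equation}\label{eq:momentode}
\frac{\dd}{\dd t}\int f\varphi_s\le C\int f\varphi_s+C\sqrt D\,\|f\|_{L^1_{s-2}} .
\end{equation}
Choose $C_0$ with $h(f)\ge-\int f\varphi_2-C_0$, and put $Y=h(f)+2\int f\varphi_2+C_0\ge\int f\varphi_2$. By \eqref{eq:momentode} with $s=2$,
\[
Y'+\tfrac12D+D_L\le C(1+Y).
\]
This bounds the energy, the entropy and $\int_0^T(D+D_L)$. Bounds on mass, energy and entropy imply the bound on $\int f|\log f|$; see \cite[Appendix A]{Ji}. Gronwall's lemma applied to \eqref{eq:momentode} gives the higher moments.
\end{proof}

\section{A priori estimate for the corrected Fisher information}

We first deduce the smoothing estimate from the dissipation estimate.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By \eqref{eq:quartic} and Lemma \ref{lem:moments}, we have $j(f)\ge c\,i(f)^2\ge c\,\cJ^2/46^2$. Theorem \ref{thm:dissipation} and Young's inequality then give
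\begin{equation}\label{eq:riccati}
\frac{\dd}{\dd t}\cJ+c_2\,j(f)+c_2\cJ^2\le C_2
\end{equation}
for some $c_2,C_2>0$. The function $\sqrt{C_2/c_2}+1/(c_2t)$ is a supersolution of $y'+c_2y^2=C_2$ and is infinite at $t=0$. It therefore bounds $\cJ$, and hence $i(f)$. Integrating \eqref{eq:riccati} over $[t,T]$ gives the bound on $j$.
\end{proof}

The rest of the section proves Theorem \ref{thm:dissipation}. For a smooth positive function $g$ on $S^2$, set
\[
\bar g=\int g\dd\sigma,\quad m=\int g\,\sigma\dd\sigma,\quad \cM=\frac{|m|^2}{\bar g},\quad
\cI=\int g|\nabla_\sigma\log g|^2\dd\sigma,\quad \cG=\int g\,\Gamma_2(\log g)\dd\sigma .
\]
The Bakry--\'Emery inequality \cite{BE} states that $\cG\ge2\cI$. The last inequality of the following lemma raises the constant above $9/4$, at a cost that involves only the current.

\begin{lemma}\label{lem:sphere}
With an absolute constant $C$,
\begin{gather}
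\cM\le\min\big(\bar g,\tfrac14\cI\big),\qquad \|g\|_{L^3(S^2)}\le C(\bar g+\cI),\label{eq:sphere1}\\
\int\frac{(\Delta_\sigma g)^2}{g}\dd\sigma\le24\,\cG,\label{eq:sphere2}\\
\cG\ge\tfrac52\,\cI-360\,\cM .\label{eq:sphere3}
\end{gather}
\end{lemma}

\begin{proof}
We drop the subscript $\sigma$ and write $\psi=\log g$ and $u=\sqrt g$. Clearly $|m|\le\bar g$. For a unit vector $e$, the identity $\Delta(\sigma\cdot e)=-2\sigma\cdot e$ gives
\[
2m\cdot e=\int\nabla g\cdot\nabla(\sigma\cdot e)\le(\bar g\,\cI)^{1/2}.
\]
Together with the embedding $H^1(S^2)\subset L^6(S^2)$ applied to $u$, this proves \eqref{eq:sphere1}.

Let $\Xi=\nabla\psi\otimes\nabla\psi$, $P=\int g|\nabla^2\psi|^2$ and $Q=\int g|\nabla\psi|^4$, so that $\cG=P+\cI$. Integrating the divergence of $g|\nabla\psi|^2\nabla\psi$ yields
\begin{equation}\label{eq:null}
Q+\int g\,\nabla^2\psi:\big(2\Xi+|\nabla\psi|^2I_2\big)=0 .
\end{equation}
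The matrix in parentheses has norm $\sqrt{10}\,|\nabla\psi|^2$, so $Q\le10P$. Since $\Delta g=g(\Delta\psi+|\nabla\psi|^2)$, the left side of \eqref{eq:sphere2} is at most $4P+2Q\le24P$.

For \eqref{eq:sphere3} we begin as in the proof of the inequality for even functions in \cite{GS}. Expand $\nabla^2u=\frac u2(\nabla^2\psi+\frac12\Xi)$ and subtract one third of \eqref{eq:null}. This gives
\[
4\int|\nabla^2u|^2=P+\frac13\int g\,\nabla^2\psi:\big(\Xi-|\nabla\psi|^2I_2\big)-\frac Q{12}
\le P+\frac13\sqrt{PQ}-\frac Q{12}\le\frac43P .
\]
Bochner's formula reads $\int|\nabla^2u|^2=\int(\Delta u)^2-\int|\nabla u|^2$, and $\cI=4\int|\nabla u|^2$. Hence
\[
\cG\ge3\int(\Delta u)^2+\int|\nabla u|^2 .
\]

Write $u=u_0+\lambda x+z$. Here $u_0=\int u$, $\lambda\ge0$, $x=\sigma\cdot e$ for a unit vector $e$, and $z$ contains only harmonics of degree at least two. Then $\int|\nabla(\lambda x)|^2=\frac23\lambda^2$. With $Y=\int|\nabla z|^2$ we have $\int(\Delta z)^2\ge6Y$ and $Y\ge6\int z^2$. It follows that
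\begin{equation}\label{eq:modes}
\cG-\tfrac52\cI\ge(7-10)\cdot\tfrac23\lambda^2+(19-10)\,Y=9Y-2\lambda^2 .
\end{equation}
If $9Y\ge2\lambda^2$, we are done. Otherwise $\int z^2\le\lambda^2/27$. Since $u>0$, we also have $\lambda/3=\int ux\le u_0$. Using $\int(x^2-\frac13)^2=\frac4{45}$, we obtain
\begin{align*}
m\cdot e=\int u^2x&=\frac23u_0\lambda+2\lambda\int z\Big(x^2-\frac13\Big)+\int z^2x\\
&\ge\frac23u_0\lambda-\Big(\frac4{\sqrt{1215}}+\frac1{27}\Big)\lambda^2\ge\frac23u_0\lambda-\frac{\lambda^2}6\ge\frac{u_0\lambda}6 .
\end{align*}
Moreover $\bar g=u_0^2+\frac13\lambda^2+\int z^2\le5u_0^2$. Thus $\cM\ge\lambda^2/180$, and \eqref{eq:sphere3} follows from \eqref{eq:modes}.
\end{proof}

From now on, $\cI_k(r)$, $\cG_k(r)$ and $\cM_k(r)$ denote these quantities for the function $\sigma\mapsto f(w_k+r\sigma)$. We write $\dd\nu=4\pi r^2\dd r$ and
\[
\cR_k=\int_0^\infty\rho^{-3}r^{-2}\,\cI_k\dd\nu,\qquad \cR=\sum_k\cR_k .
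\]

\begin{lemma}\label{lem:lorentz}
For a regular function $f$,
\[
\langle i'(f),L_k^\delta f\rangle\le-\frac12\cR_k+720\int_0^\infty\rho^{-5}\cM_k\dd\nu .
\]
\end{lemma}

\begin{proof}
Let $X_l$ generate the rotations around $w_k$. Put $\alpha=\rho^{-3}$, $\psi=\log f$ and $\eta_l=X_l\psi$. The first variation of $i$ is $\Psi=-2\Delta\psi-|\nabla\psi|^2$. Rotation invariance gives $fX_l\Psi=-2\nabla\cdot(f\nabla\eta_l)$. Since $X_l\alpha=0$, integration by parts and \eqref{eq:rotations} yield
\begin{align*}
\langle i'(f),L_k^\delta f\rangle&=-\sum_l\int\alpha f\eta_lX_l\Psi\dd v=-2\sum_l\int f\,\nabla(\alpha\eta_l)\cdot\nabla\eta_l\dd v\\
&=-2\sum_l\int f\big(\alpha|\partial_r\eta_l|^2+\alpha'\eta_l\,\partial_r\eta_l\big)\dd v-2\int_0^\infty\alpha r^{-2}\cG_k\dd\nu .
\end{align*}
We complete the square in $\partial_r\eta_l$ and use $(\alpha')^2/(2\alpha)\le\frac92\rho^{-5}$. With $\kappa=\rho^{-3}r^{-2}-\rho^{-5}\ge0$, this gives
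\[
\langle i'(f),L_k^\delta f\rangle\le\int_0^\infty\Big(\rho^{-5}\big(\tfrac92\cI_k-2\cG_k\big)-2\kappa\,\cG_k\Big)\dd\nu .
\]
Apply \eqref{eq:sphere3} in the first term and $\cG_k\ge\cI_k$ in the second.
\end{proof}

The first variation of $\cN$ has no useful regularity in $r$. We therefore need to test $q(f)$ against functions that are merely bounded. The second order dissipation allows this.

\begin{lemma}\label{lem:strong}
For a regular function $f$ and a bounded measurable function $\phi$,
\[
\Big|\int q(f)\,\phi\dd v\Big|^2\le384\,S(f)\int f\,a[f]\,\phi^2\dd v .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lift} and Cauchy--Schwarz, the left side is at most
\[
16\iint|v-w|^{-5}\frac{(\Delta_\sigma F)^2}{F}\dd v\dd w\;\iint\frac{F\,\phi(v)^2}{|v-w|}\dd v\dd w .
\]
Applying \eqref{eq:sphere2} on each collision sphere bounds the first integral by $24S(f)$.
\end{proof}

Let $r_1\le\frac12$ be a fixed positive radius with $2r_1\le|w_k-w_l|$ for all $k\ne l$. We take $r_0\le r_1$, so the balls $B_{r_0}(w_k)$ are disjoint. Put $\hat m_k=m_k/\bar f_k$, and note that $|\hat m_k|\le1$. Differentiating \eqref{eq:J} gives
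\begin{equation}\label{eq:variation}
\frac{\dd}{\dd t}\cN(f)=\int\partial_tf\;\phi\dd v,\qquad \phi=\sum_k\phi_k,\qquad
\phi_k(w_k+r\sigma)=\mathbf 1_{r<r_0}\,\frac{2\hat m_k\cdot\sigma-|\hat m_k|^2}{\rho^2}.
\end{equation}
In particular $|\phi_k|\le3\rho^{-2}|\hat m_k|$.

\begin{prop}\label{prop:small}
Under the assumptions of Theorem \ref{thm:dissipation}, for every $r_0\le r_1$ and at every time in $[0,T]$,
\[
\int f\phi^2\dd v\le Cr_0\,\cR,\qquad \int f\,a[f]\,\phi^2\dd v\le\frac{C}{\log(1/r_0)}\,\cR ,
\]
with $C$ independent of $r_0$ and $\delta$.
\end{prop}

\begin{proof}
The $\phi_k$ have disjoint supports, so we fix $k$ and translate so that $w_k=0$. For $r\le r_0$ we have $\rho^{-4}\le r_0\rho^{-3}r^{-2}$. By \eqref{eq:sphere1},
\[
\int f\phi_k^2\dd v\le9\int_0^{r_0}\rho^{-4}\cM_k\dd\nu\le\frac94r_0\cR_k .
\]

The potential $a[f]$ cannot be bounded pointwise in terms of mass and entropy, but its norm in $L^{3/2}$ on a sphere can. For $w\ne0$,
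\[
\int_{S^2}|r\sigma-w|^{-3/2}\dd\sigma=\frac{\sqrt{r+|w|}-\sqrt{\big|r-|w|\big|}}{r|w|}\le\frac{2}{\max(r,|w|)^{3/2}} .
\]
For $r\le r_0$, Minkowski's inequality therefore gives
\[
r\,\|a[f](r\,\cdot)\|_{L^{3/2}(S^2)}\le2\int\frac{r\,f(w)}{\max(r,|w|)}\dd w\le2\int_{B_{\sqrt{r_0}}}f\dd w+2\sqrt{r_0}\,M_0 .
\]
We split the last integral at the level $f=1/r_0$. By Lemma \ref{lem:moments},
\[
\int_{B_{\sqrt{r_0}}}f\le\frac{|B_{\sqrt{r_0}}|}{r_0}+\frac1{\log(1/r_0)}\int f|\log f|\le\frac C{\log(1/r_0)} .
\]
On the other hand, \eqref{eq:sphere1} and $|\hat m_k|\le1$ give
\[
|\hat m_k|^2\|f(r\,\cdot)\|_{L^3(S^2)}\le C(\cM_k+\cI_k)\le C\,\cI_k .
\]
H\"older's inequality on each sphere now yields
\[
\int f\,a[f]\,\phi_k^2\dd v\le\frac C{\log(1/r_0)}\int_0^{r_0}\rho^{-4}r^{-1}\cI_k\dd\nu .
\]
Since $\rho^{-4}r^{-1}\le\rho^{-3}r^{-2}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dissipation}]
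By \eqref{eq:sphere1} and the disjointness of the balls,
\[
0\le\cN(f)\le\frac14\sum_k\int_0^{r_0}r^{-2}\cI_k\dd\nu\le\frac14\,i(f).
\]
Hence $i\le\cJ\le46\,i$.

The term $E\cdot\nabla f$ does not change $i(f)$, and $\delta\Delta f$ does not increase it. We average the two inequalities of Theorem \ref{thm:known}, whose constants are controlled by Lemma \ref{lem:moments}. Adding Lemma \ref{lem:lorentz}, we get
\begin{equation}\label{eq:di}
\frac{\dd}{\dd t}i(f)\le-2S-c_1j+C(1+i)-\frac{Z_*}2\cR+720\sum_kZ_k\int_0^\infty\rho^{-5}\cM_k\dd\nu ,
\end{equation}
where $Z_*=\min_kZ_k$ and $c_1>0$.

On $B_{r_0}(w_k)$ we write \eqref{eq:reg} as
\[
\partial_tf=Z_kL_k^\delta f+q(f)+P_kf,\qquad P_k=\delta\Delta-E\cdot\nabla+\sum_{l\ne k}Z_lL_l^\delta ,
\]
and insert the three terms into \eqref{eq:variation}.

First, $\int\Delta_\sigma f\dd\sigma=0$ and $\int\Delta_\sigma f\,\sigma\dd\sigma=-2m_k$. Therefore
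\begin{equation}\label{eq:gain}
\int L_k^\delta f\;\phi_k\dd v=-4\int_0^{r_0}\rho^{-5}\cM_k\dd\nu .
\end{equation}
Multiplied by $180Z_k$, this cancels the part $r<r_0$ of the last term in \eqref{eq:di}. Since $\cM_k\le\bar f_k$, the part $r\ge r_0$ is at most $Cr_0^{-5}$.

Second, Lemma \ref{lem:strong} and Proposition \ref{prop:small} give
\[
180\,\Big|\int q(f)\,\phi\dd v\Big|\le C\Big(\frac{S\,\cR}{\log(1/r_0)}\Big)^{1/2}\le2S+\frac{C\,\cR}{\log(1/r_0)} .
\]

Third, the coefficients of $P_k$ are bounded on $B_{r_1}(w_k)$, uniformly in $\delta$. On this ball,
\[
|P_kf|\le Cf\big(|\nabla^2\log f|+|\nabla\log f|^2+1\big).
\]
By \eqref{eq:quartic}, $\int_{B_{r_1}(w_k)}|P_kf|^2/f\le C(1+j)$. Proposition \ref{prop:small} then gives
\[
180\sum_k\Big|\int P_kf\;\phi_k\dd v\Big|\le C\big(r_0(1+j)\cR\big)^{1/2}\le\frac{c_1}2(1+j)+Cr_0\cR .
\]

Adding these estimates to \eqref{eq:di}, we arrive at
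\[
\frac{\dd}{\dd t}\cJ\le-\frac{c_1}2j-\Big(\frac{Z_*}2-\frac C{\log(1/r_0)}-Cr_0\Big)\cR+C\big(1+i+r_0^{-5}\big).
\]
Here $C$ depends on neither $r_0$ nor $\delta$. It remains to fix $r_0\le r_1$ so small that the expression multiplying $\cR$ in parentheses is nonnegative.
\end{proof}

\section{Global existence for initial data in $L^1_5\cap L\log L$}

We use the nondivergence form of \eqref{eq:reg},
\begin{equation}\label{eq:nondiv}
\partial_tf=\cA:\nabla^2f+b\cdot\nabla f+8\pi f^2 ,
\end{equation}
where
\[
\cA=A[f]+\sum_kZ_kA_\delta(v-w_k)+\delta I_3,\qquad b=\sum_kZ_k(\nabla\cdot A_\delta)(v-w_k)-E .
\]
By the maximum principle, regular solutions satisfy
\begin{equation}\label{eq:max}
\frac{\dd}{\dd t}\|f\|_{L^\infty}\le8\pi\|f\|_{L^\infty}^2\qquad\text{for almost every }t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:existence}]\mbox{}

\noindent\textbf{Step 1: Approximate solutions.}
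Truncate, mollify and normalize $f_0$, and take a convex combination with a multiple of $\Jap v^{-20}$. This produces regular functions $f_0^\delta$ of mass $M_0$ whose entropies are bounded above and which converge to $f_0$ in $L^1_5$. Let $f^\delta$ be the regular solution of \eqref{eq:reg} given by Lemma \ref{lem:local}, with maximal time $T_*$.

Suppose that $T_*<\infty$. Since $\cJ(f_0^\delta)$ is finite, \eqref{eq:riccati} shows that $j(f^\delta)$ is integrable on $(0,T_*)$. By \eqref{eq:agmon} and the bound on the fifteenth moment, so is $\|f^\delta\|_{L^\infty}$. Then \eqref{eq:max} and Gronwall's lemma show that $f^\delta$ is bounded, contradicting Lemma \ref{lem:local}. Thus $f^\delta$ is global.

\smallskip\noindent\textbf{Step 2: Uniform local bounds.}
Fix $0<\tau<T$ and a ball $B_R$ containing every $B_1(w_k)$. Let $\chi\in C_c^\infty(B_{2R})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_R$. By Theorem \ref{thm:decay} and \eqref{eq:agmon}, the function $z(t)=\|f^\delta(t)\|_{L^\infty(B_{2R})}$ is bounded in $L^1(\tau/2,T)$, uniformly in $\delta$.

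Let $y(t)=\max_v\chi^2f^\delta$. At a point where this maximum is attained,
\[
\chi^2\nabla f^\delta=-2f^\delta\chi\nabla\chi,\qquad \chi^2\nabla^2f^\delta\le f^\delta\big(6\nabla\chi\otimes\nabla\chi-2\chi\nabla^2\chi\big).
\]
Both right sides vanish on $B_R$. Outside $B_R$, \eqref{eq:hardy} gives $|\cA|+|b|\le C(1+i(f^\delta)^{1/2})$. Hence \eqref{eq:nondiv} implies
\[
y'\le C_{R,\tau}(1+y)\,z\qquad\text{on }[\tau/2,T].
\]
There is a time in $[\tau/2,\tau]$ at which $y\le z\le C_{R,\tau}$. By Gronwall's lemma, $f^\delta$ is bounded on $[\tau,T]\times B_R$, uniformly in $\delta$.

\smallskip\noindent\textbf{Step 3: Interior regularity.}
On compact subsets of $(0,\infty)\times\Omega$, equation \eqref{eq:nondiv} is uniformly parabolic by \eqref{eq:ellipticity}. There the coefficients coming from the Lorentz operators are smooth, uniformly in $\delta$. By Step 2 and the mass bound, $A[f^\delta]$ is locally Lipschitz in $v$. Local H\"older bounds on $f^\delta$ and its $v$-derivatives give the same bounds on $A[f^\delta]$, with two more derivatives, on smaller sets.

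The De Giorgi--Nash theorem gives a first H\"older bound. We then iterate the interior Schauder estimates for coefficients that are H\"older in $v$ and bounded in $t$ \cite{Lieberman}. Consequently $\partial_v^\beta f^\delta$ and $\partial_t\partial_v^\beta f^\delta$ are locally bounded in $(0,\infty)\times\Omega$ for every $\beta$, uniformly in $\delta$.

\smallskip\noindent\textbf{Step 4: Passage to the limit.}
Along a subsequence, $f^\delta$ and all its $v$-derivatives converge locally uniformly in $(0,\infty)\times\Omega$. Call the limit $f$. On $[\tau,T]$ the functions $f^\delta$ are bounded in $L^1_5\cap L^3$, so they converge in $C([\tau,T];L^1\cap L^2)$. Hence $A[f^\delta]\to A[f]$ uniformly and $B[f^\delta]\to B[f]$ in $L^6$.

Passing to the limit in \eqref{eq:nondiv}, we see that $f$ is $C^1$ in time and is a classical solution in $(0,\infty)\times\Omega$. It has mass $M_0$, and the remaining bounds in (3) follow by lower semicontinuity. Since $\Omega$ is connected, the strong maximum principle gives positivity.

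Finally, $\nabla f^\delta=2\sqrt{f^\delta}\,\nabla\sqrt{f^\delta}$ is bounded in $L^2_{\rm loc}((0,\infty)\times\R^3)$, and $A_\delta\to A$ in $L^2_{\rm loc}$. The divergence form of the equation therefore passes to the limit across the points $w_k$ as well.

\smallskip\noindent\textbf{Step 5: The initial datum.}
Let $\varphi\in C^2_c(\R^3)$. The symmetrized weak form of $q$, Cauchy--Schwarz and \eqref{eq:hardy} give
\[
\Big|\int q(f^\delta)\varphi\Big|\le C_\varphi\int f^\delta a[f^\delta]\le C_\varphi\,i(f^\delta)^{1/2},\qquad
\Big|\sum_kZ_k\int L_k^\delta f^\delta\,\varphi\Big|\le C_\varphi\,D_L^{1/2}\,i(f^\delta)^{1/4}.
\]
The field and viscosity terms contribute at most $C_\varphi$. By Theorem \ref{thm:decay} and Lemma \ref{lem:moments},
\[
\Big|\int\big(f^\delta(t)-f_0^\delta\big)\varphi\dd v\Big|\le C_\varphi\,t^{1/4},\qquad 0<t\le1 .
\]
Letting $\delta\to0$ proves (4).
\end{proof}

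\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]\mbox{}

\noindent\textbf{Step 1: The solution belongs to \eqref{eq:class}.}
The approximations $f_0^\delta$ are now bounded in $L^\infty\cap L^1_{15}$ and converge in $L^2$. Lemma \ref{lem:moments} bounds the fifteenth moment. By \eqref{eq:max}, $f^\delta$ is uniformly bounded on some interval $[0,\tau]$. By \eqref{eq:agmon} and Theorem \ref{thm:decay}, $\|f^\delta\|_{L^\infty}$ is bounded in $L^1(\tau,T)$. Then \eqref{eq:max} extends the uniform bound to $[0,T]$.

From $\frac{\dd}{\dd t}\int(f^\delta)^2\le8\pi\int(f^\delta)^3$ we get $\limsup_{t\to0}\|f(t)\|_{L^2}\le\|f_0\|_{L^2}$. The weak convergence $f(t)\to f_0$ is therefore strong in $L^2$, and by the moment bound it is strong in $L^1$.

\smallskip\noindent\textbf{Step 2: An energy inequality.}
Let $f_1,f_2$ be two solutions as in the statement. By continuity, it suffices to show that if they agree at some time, with mass $M_0$, then they agree on a short interval afterwards. On such an interval both have mass at least $M_0/2$, so \eqref{eq:ellipticity} holds for both. The functions $A[f_n]$, $B[f_n]$ and $\nabla\cdot B[f_n]$ are bounded.

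Let $p$ belong to \eqref{eq:class} and be a classical solution in $\Omega$ of
\[
\partial_tp=\nabla\cdot\Big(\Big(A[f_n]+\sum_kZ_kA(v-w_k)\Big)\nabla p-\big(B[f_n]+E\big)p+G\Big).
\]
Multiply by $p\,\varphi_s\chi^2$, where $s\in\{4,10\}$. The cutoff $\chi$ vanishes near infinity and on each $B_\epsilon(w_k)$, and near $w_k$ it is a function of $|v-w_k|/\epsilon$. Near $w_k$ we have $A(v-w_k)\nabla\chi=0$ and $\nabla\varphi_s=0$, and all the other coefficients are bounded. Since $p$ is bounded, the errors there are $O(\int_{B_{2\epsilon}(w_k)}|\nabla\chi|^2)=O(\epsilon)$. The errors at infinity vanish in the limit because $\int p^2\varphi_s$ is finite.

We integrate the drift term by parts and use \eqref{eq:ellipticity} and Young's inequality. After removing the cutoff, we obtain, in integrated form,
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\int p^2\varphi_s+c\int\Jap v^{s-3}|\nabla p|^2\le C\int p^2\varphi_s+C\int\Jap v^{s+3}|G|^2 .
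\end{equation}
The constants here depend on the norms of $f_n$ in \eqref{eq:class}.

\smallskip\noindent\textbf{Step 3: Conclusion.}
Take $p=f_1$, $n=1$, $G=0$ and $s=10$ in \eqref{eq:energy}. This shows that $\int\Jap v^7|\nabla f_1|^2$ is integrable in time.

Next take $p=f_2-f_1$, $n=2$, $G=A[p]\nabla f_1-B[p]f_1$ and $s=4$. We have $\|A[p]\|_{L^\infty}+\|B[p]\|_{L^6}\le C\|p\|_{L^2_2}$, and so
\[
\int\Jap v^7|G|^2\le C\|p\|_{L^2_2}^2\Big(\int\Jap v^7|\nabla f_1|^2+\big\|\Jap v^7f_1^2\big\|_{L^{3/2}}\Big).
\]
The factor in parentheses is integrable in time. By interpolation, $p$ is continuous in time with values in $L^2_2$, and it vanishes initially. Gronwall's lemma gives $p=0$.
\end{proof}

\appendix
\section{Regular solutions of the regularized equation}

\begin{lemma}\label{lem:local}
Let $\delta\in(0,1]$ and let $f_0$ be regular. Then \eqref{eq:reg} has a regular solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then this solution is unbounded on $[0,T_*)\times\R^3$.
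\end{lemma}

\begin{proof}
Constants in this proof may depend on $\delta$ and $f_0$. Let $K=\|f_0\|_{L^\infty_{20}}$. Consider the convex set of continuous functions $g$ on $[0,\tau]\times\R^3$ with $0\le g\le2K\Jap v^{-20}$, with the topology of locally uniform convergence. For such $g$, solve the linear equation obtained from \eqref{eq:nondiv} by replacing $A[f]$ with $A[g]$ and $f^2$ with $gf$.

The diffusion matrix of this equation is bounded, Lipschitz in $v$, and at least $\delta I_3$. Its lower order coefficients are bounded. Comparison with multiples of $e^{\pm Ct}\Jap v^{-20}$ gives
\begin{equation}\label{eq:barriers}
c\,e^{-Ct}\Jap v^{-20}\le f\le Ke^{Ct}\Jap v^{-20}.
\end{equation}
For small $\tau$, the map $g\mapsto f$ therefore preserves the set. The De Giorgi--Nash estimate shows that its image is relatively compact. Uniqueness for the linear problem then shows that the map is continuous. The Schauder--Tychonoff theorem provides a fixed point. Iterating Schauder estimates on unit balls and using \eqref{eq:barriers}, we find that all derivatives of the fixed point are $O(\Jap v^{-20})$. Thus it is a regular solution.

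Suppose that a regular solution is bounded on $[0,T_*)$ with $T_*<\infty$. By conservation of mass, $A[f]$ and $\nabla A[f]$ are bounded there. The barriers \eqref{eq:barriers} and the Schauder estimates then hold up to $T_*$. Hence $f(T_*)$ is regular and the solution can be continued.
\end{proof}

\end{document}
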